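\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Qbar{{\overline{\QQ}}}
\def\Zbar{{\overline{\ZZ}}}
\def\Fbar{{\overline{\FF}}}

\def\Acal{{\mathcal A}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}
\def\Pcal{{\mathcal P}}
\def\Rcal{{\mathcal R}}
\def\Scal{{\mathcal S}}
\def\Vcal{{\mathcal V}}
\def\Wcal{{\mathcal W}}

\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gn{{\mathfrak n}}
\def\gp{{\mathfrak p}}
\def\gq{{\mathfrak q}}

\newcommand\Fil{\operatorname{Fil}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Nm{\operatorname{N}}
\providecommand\Sp{}
\renewcommand\Sp{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
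\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition-lemma}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Independence of the prime for the Chern classes of an abelian scheme]
{Independence of the Prime and the Order of\\ the Chern Classes of an Abelian Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian scheme with multiplication by any number field we show that the
Brauer lifts of the torsion points define a single class in the Grothendieck
group of the base, independent of the prime. In positive characteristic,
unramified in the field, it is the class of an eigenbundle of the de Rham
bundle. Grothendieck's cohomological bound on the order of the Chern classes
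therefore holds for these eigenbundles in the integral Chow ring, uniformly in
the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth connected quasi-projective variety over an algebraically
closed field $k$, and let $\pi\colon A\to S$ be an abelian scheme of relative
dimension $g$ with an action of the ring of integers $\Ocal_F$ of a number field
$F\subset\Qbar$. Its first cohomology gives objects of two kinds on $S$, all of
rank $r=2g/[F:\QQ]$. If the characteristic of $k$ is zero or unramified in $F$,
the de Rham bundle $H=H^1_{dR}(A/S)$ is a sum of eigenbundles $H_\tau$, indexed
by the homomorphisms $\tau\colon\Ocal_F\to k$. Next, a finite place $v$ of
$\Qbar$, with residue field $\Fbar_v$ of characteristic
$p\ne\operatorname{char}k$, gives a local system with finite monodromy
$$
V_v=R^1\pi_*\FF_p\otimes_{\Ocal_F}\Fbar_v .
$$

Over $\CC$ the bundle $H_\tau$ comes from a local system defined over $F$.
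Grothendieck \cite{Gr} showed that the $n$th Chern class of such a bundle is
killed in $\ell$-adic cohomology by $w_n(F)$, the largest integer $w$ for which
$\Gal(F(\mu_w)/F)$ has exponent dividing $n$. Ekedahl and van der Geer
\cite{E-vdG} proved that for the de Rham bundle on the moduli stack $\Acal_g$
the numbers $n_i=w_{2i}(\QQ)=24,240,504,\ldots$ are the orders in cohomology up
to a factor two, and they left open the order in the Chow ring. Bishop and Zeng
\cite{B-Z} have settled the factor two and found the order of the top Chern
class in the Chow ring. Maillot and R\"ossler \cite{M-R2} conjecture that
Grothendieck's bound for $F=\QQ$ holds in the Chow ring for all Gauss--Manin
bundles in characteristic zero.

Two methods have been used to bound all the Chern classes in the Chow ring. The
first is the Riemann--Roch theorem. It shows that the $c_n(H)$ are torsion
\cite{vdG,E-V} and it reaches the individual $H_\tau$ when $F$ is cyclotomic,
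but its bounds contain numerators of Bernoulli numbers \cite{M-R1}. It does not
separate the $H_\tau$ for general $F$. That their Chern classes should be torsion
is a case of a conjecture of Esnault and Harris \cite{E-H} on Shimura varieties.
The second method, in characteristic $p$, is the Frobenius morphism (cf.\
\cite[\S3]{Mo}). It applies to every $F$, but its bound is $q^n-1$, with $q$ a
power of $p$. This dependence on $p$ matters: a point of infinite order on an
abelian variety over a number field also becomes torsion modulo every prime.

So one would like a bound that holds for all $F$ and does not depend on the
characteristic. One would also like to know what replaces, in algebraic
$K$-theory, the rational structure on which Grothendieck's argument rests. We
answer both questions. Fix a prime $\ell\ne\operatorname{char}k$ and identify
the roots of unity of $\ell$-power order in $\Qbar$ and in $k$. For
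$v\nmid\ell$ the local system $V_v$ has a Brauer lift
$\beta_v\in K_0(S)\otimes\ZZ_{(\ell)}$. Our main result, Theorem \ref{main}, is
that
\begin{equation}\label{indep}
\beta_v=\beta_{v'}\qquad\text{for all $v$ and $v'$,}
\end{equation}
and that in positive characteristic, unramified in $F$, this common class is
that of the corresponding eigenbundle $H_\tau$. In every such characteristic we
deduce that
\begin{equation}\label{bound}
w_n(F)\,c_n(H_\tau)=0\quad\text{in } CH^n(S)\qquad\text{for all } n\ge1 .
\end{equation}
Here the coefficients are integral, $F$ is arbitrary and no prime is inverted.
Moreover, $H_\tau$ is trivial in $K_0(S)$ as soon as $A$ has full level
structures at two primes. In characteristic zero (\ref{indep}) gives
Grothendieck's bound in the Chow ring of $\Acal_g$, away from $N$, for the bundle
attached to any representation of $\Sp_{2g}(\ZZ/N)$. We do not prove
(\ref{bound}) in characteristic zero. There we identify $\beta_v$ with the de
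Rham class only for $F=\QQ$ and odd $\ell$ prime to the Bernoulli numerators.

The model for the proof is Weil's argument that the characteristic polynomial of
an endomorphism is independent of the prime, which starts from the fact that
$\deg\alpha$ is a polynomial in $\alpha$. In the third section we replace the
degree by the class in $K_0(S)$ of the algebra of $\ker\alpha$ and obtain a
character of a ray class group. The second section shows how to read off
$\beta_v$ from this character. In the fourth section Iwasawa theory and a theorem
of Soul\'e bound the orders of all the classes $\beta_v-r$ at once, and in the
fifth Chebotarev's theorem finishes the proof.

Brauer lifts were brought into topological $K$-theory by Quillen \cite{Qu}. The
topological prototype of our statement on two level structures is the theorem of
Deligne and Sullivan \cite{D-S}. The Iwasawa module that we use occurs in the
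work of Dwyer and Mitchell \cite{D-Mi} on the $K$-theory of rings of integers.
The theorem of the cube has been combined with cyclotomic class groups, for a
different purpose, by Pappas \cite{Pa}.

\section{Torsion classes in $K$-theory}

We keep $k$, $S$ and $\ell$ as in the introduction and put $d=\dim S$. The
$\lambda$-ring $R=K_0(S)\otimes\ZZ_{(\ell)}$ is local, and its torsion subgroup
is the $\ell$-primary torsion subgroup of $K_0(S)$. Let $I=\Fil^1\supset
\Fil^2\supset\cdots$ be its $\gamma$-filtration, $I$ being the ideal of elements
of rank zero. We use the following standard facts (see \cite[Ch.~III, V]{F-L}):
$\Fil^{d+1}=0$, the determinant identifies $\Fil^1/\Fil^2$ with
$\Pic(S)\otimes\ZZ_{(\ell)}$, and the Adams operation $\psi^a$ acts as $a^n$ on
$\Fil^n/\Fil^{n+1}$. Thus
\begin{equation}\label{adams}
\prod_{n=j}^d(\psi^a-a^n)\,\Fil^j=0 .
\end{equation}

Let $U$ be the localization of $\ZZ[t]$ at the ideal $(\ell,t-1)$ and let $q$ be
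a positive integer prime to $\ell$. For a vector bundle $W$ that splits formally
into line bundles $L_i$ we have Bott's class
$$
\theta^q(W;t)=\prod_i\bigl(1+L_it+\cdots+(L_it)^{q-1}\bigr),
$$
a unit of the local ring $R\otimes U$. It is multiplicative in $W$. As the group
$1+I\otimes U$ is uniquely divisible by integers prime to $\ell$, we obtain a
homomorphism $\ZZ\oplus I\to(R\otimes U)^*$.

Let $C$ be a cyclic group of order $M=\ell^m$, acting trivially on $S$, and
$\chi\colon C\to k^*$ a faithful character. The equivariant Grothendieck group of
$S$, localized at $\ell$, is
$$
R[\chi]=R[t]/(t^M-1)=(R\otimes U)/(t^M-1).
$$
We write $\theta^q(x\chi)$ for the image of $\theta^q(x;t)$ in this ring. Bott's
class by itself does not determine $x$. The next lemma shows that after a twist
by a character of large order it does, if $x$ is torsion. Let $T_e\subset R$ be
the subgroup killed by $\ell^e$.

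\begin{lemma}\label{linear}
For every $e$ there is an $m(e)$ such that for $m\ge m(e)$ the map
$$
\Lcal\colon T_e\to R[\chi]^*,\qquad \Lcal(x)=1+\sum_{j=1}^{M-1}\psi^j(x)\chi^j,
$$
is an injective homomorphism, and $\theta^{1+cM}(x\chi)=\Lcal(cx)$ for all
$x\in T_e$ and all integers $c\ge0$.
\end{lemma}

\begin{proof}
Put $z=t-1$ and $\omega=t^M-1$. We choose $m(e)\ge1$ so that $\omega$ lies in the
ideal $(\ell^{ed},z^{2d+2})$ of $\ZZ[t]$ for $m\ge m(e)$.

Let $x\in T_e$ and let $J\subset R$ be the ideal generated by the $\gamma^i(x)$
with $i\ge1$. The polynomial $y=\gamma_s(x)-1$ satisfies $(1+y)^{\ell^e}=1$ and
$y^{d+1}=0$. The first relation gives $\ell^ey\in y^2\ZZ[y]$, so that
$\ell^{ed}y=0$ and hence $\ell^{ed}J=0$.

Consider $Q(t)=\gamma_{t/(t-1)}(x)$. Both $Q-1$ and $Q^{-1}-1$ are polynomials in
$z^{-1}$ of degree at most $d$ with coefficients in $J$, and the expansion of $Q$
at $t=0$ is $\lambda_{-t}(x)$. Therefore $D=-tQ'/Q$ is an element of $J[z^{-1}]$
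of degree at most $2d+1$ without constant term, and its expansion at $t=0$ is
$\sum_{j\ge1}\psi^j(x)t^j$. By the choice of $m$ the product $\omega D$ is a
polynomial in $t$, and its degree is less than $M$. Comparing expansions we find
\begin{equation}\label{period}
-\omega D=\sum_{j=1}^{M-1}\psi^j(x)t^j,\qquad
\psi^{j+M}(x)=\psi^j(x)\quad(j\ge1).
\end{equation}

Let $q=1+cM$, so that $\psi^q(x)=x$. For a bundle $W$ the splitting principle
gives $\theta^q(W;t)\lambda_{-t}(W)=\lambda_{-t^q}(\psi^qW)$. Hence
$$
\theta^q(x;t)=Q(t^q)/Q(t)
$$
in $R\otimes U[z^{-1}]$, a ring that contains $R\otimes U$. Put $\eta=t^q-t$;
then $\eta\equiv ct\omega \bmod \omega^2$. Since $1+\eta/z=(t^q-1)/(t-1)$ is a
unit of $U$, we have
$$
(z+\eta)^{-i}-z^{-i}+i\eta z^{-i-1}\in\eta^2z^{-i-2}U\qquad (i\ge0).
$$
It follows that $Q(t^q)-Q-\eta Q'\in\omega^2z^{-d-2}(J\otimes U)$, and so
$$
\theta^q(x;t)-(1-c\,\omega D)\in\omega^2z^{-2d-2}(J\otimes U)
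\subset\omega\,(J\otimes U).
$$
With (\ref{period}) this is the stated formula. The case $c=1$ shows that $\Lcal$
is a homomorphism, and the coefficient of $\chi$ shows that it is injective.
\end{proof}

Let $\mu\subset\Qbar^*$ be the group of roots of unity of $\ell$-power order and
fix an embedding $\iota\colon\mu\to k^*$. If $v\nmid\ell$ is a finite place of
$\Qbar$, reduction embeds $\mu$ in $\Fbar_v^*$. By matching eigenvalues we get a
bijection between the isomorphism classes of representations of a finite
$\ell$-group over $\Fbar_v$ and over $k$.

\begin{definition-lemma}\label{brauer}
Let $V$ be a local system of $\Fbar_v$-vector spaces on $S$ with finite monodromy
group $G$. Let $\nu\colon S'\to S$ be the cover belonging to a Sylow
$\ell$-subgroup $P$ of $G$, and $\Wcal$ the vector bundle on $S'$ given by the
$k$-representation $W$ of $P$ that corresponds to $V$. Then $\nu^*$ is injective
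on $R$, and there is a unique $\beta(V)\in R$ with $\nu^*\beta(V)=[\Wcal]$. We
call it the \emph{Brauer lift} of $V$.
\end{definition-lemma}

\begin{proof}
The class $[\nu_*\Ocal_{S'}]$ has rank prime to $\ell$ and is thus a unit, so
injectivity follows from the projection formula. The character of $W$ takes equal
values at elements of $P$ that are conjugate in $G$. The formula for an induced
character then shows that $\operatorname{Ind}_P^GW$ and
$W\otimes\operatorname{Ind}_P^G1$ are isomorphic as representations of $P$. So
$[\nu_*\Wcal]/[\nu_*\Ocal_{S'}]$ has the required property.
\end{proof}

The Brauer lift commutes with pull-back, sums, tensor products and exterior
powers, and it depends only on the composition factors of $V$.

We return to the abelian scheme $A$. We call a finite place $v$ of $\Qbar$
\emph{\'etale} if its residue characteristic differs from $\ell$ and from
$\operatorname{char}k$, and we then put $\beta_v=\beta(V_v)$. If
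$\operatorname{char}k$ is positive and unramified in $F$, we also choose a ring
homomorphism $\sigma\colon\Zbar\to k$ that induces $\iota$. Its kernel is a place
$v_0$, and we put $\beta_{v_0}=[H_\sigma]$, where $H_\sigma$ is the summand of
$H$ on which $\Ocal_F$ acts through $\sigma$. The \'etale places, together with
$v_0$ when it is defined, are called \emph{admissible}. For these we put
$$
x_v=\beta_v-r .
$$

\begin{lemma}\label{torsion}
i) Let $v$ be admissible and let $q$ be the order of the residue field of $F$ at
$v$. Then $x_v\in I$ and $\psi^qx_v=x_v$. In particular $x_v$ is killed by
$\prod_{n=1}^d(q^n-1)$.

ii) If $v$ is \'etale and $\delta\in\Gal(\Qbar/F)$ raises the elements of $\mu$
to a positive integral power $a$, then $x_{\delta v}=\psi^ax_v$.
\end{lemma}

\begin{proof}
Recall that $A[\ga]$ has order $(\Nm\ga)^r$ for a non-zero ideal $\ga$ of
$\Ocal_F$. If $v$ is \'etale, $V_v$ has rank $r$ and is defined over $\FF_q$, so
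the eigenvalues of any element of the monodromy group are permuted by the $q$th
power map. This gives i) for such $v$. For ii) we observe that $\delta$ induces
an $\Ocal_F$-linear isomorphism $\Fbar_v\to\Fbar_{\delta v}$, which takes the
reduction of $\zeta\in\mu$ to that of $\zeta^a$.

In characteristic $p$ the Cartier isomorphism identifies the graded pieces of the
conjugate filtration of $H$ with the pull-backs under the absolute Frobenius of
those of the Hodge filtration, and it is $\Ocal_F$-linear. Since Frobenius acts
on $K_0(S)$ as $\psi^p$, we get
\begin{equation}\label{cartier}
\psi^p[H_\tau]=[H_{\tau^p}]\quad\text{in }K_0(S).
\end{equation}
So the $H_\tau$ with a given kernel $\gp=\ker\tau$ have the same rank. The sum of
these ranks is the height of $A[\gp]$, so each equals $r$, and i) follows for
$v_0$. The last assertion of i) comes from (\ref{adams}).
\end{proof}

\section{A reciprocity law for the kernels of isogenies}

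Let $B/S$ be an abelian scheme with zero section $o$, on which the cyclic group
$C$ of order $M=\ell^m$ acts by automorphisms over $S$. As $S$ is normal, $B$ is
projective over $S$ (see \cite[Ch.~I]{F-C}). We let $\zeta\in C$ act on functions
and on cohomology by $\zeta^*$. For a smooth quasi-projective $C$-variety $Y$ we
write $K^C(Y)$ for its equivariant Grothendieck group tensored with
$\ZZ_{(\ell)}$; it may be formed with vector bundles or with coherent sheaves
(cf.\ \cite[\S2]{E-vdG}). We begin with an integral consequence of the Fourier
theory of \cite{Muk,D-Mu}.

\begin{proposition}\label{continuity}
Let $\alpha$ run through the ring $\End_C(B)$ of endomorphisms that commute with
$C$. The operators $\alpha_*$ on $K^C(B)$ span a finitely generated
$\ZZ_{(\ell)}$-module $\Rcal$. For every $a$ there is a $b$ such that the class
of $\alpha_*$ in $\Rcal/\ell^a\Rcal$ depends only on $\alpha$ modulo $\ell^b$.
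\end{proposition}

\begin{proof}
Let $\zeta\in C$ act on the dual abelian scheme $\check B$ by
$\check\zeta^{-1}$. The rigidified Poincar\'e bundle $\Pcal$ on
$B\times_S\check B$ is then equivariant, and so are the canonical isomorphisms
that express its biadditivity. The derived direct image of $\Pcal$ on $B$ is, up
to a shift, a line bundle on the zero section (\cite[\S13]{Mum}, \cite{Muk}). Its
class is therefore $o_*w$ for a unit $w$ of $K^C(S)$.

On $Y=B\times_SB\times_S\check B$ let $L_\alpha$ be the pull-back of $\Pcal$
under $(x,y,\xi)\mapsto(-\alpha x,\xi)$. The graph of $\alpha$ is the inverse
image of the zero section under the smooth map $(x,y)\mapsto y-\alpha x$. Flat
base change gives
$$
w\,[\Ocal_{\mathrm{graph}(\alpha)}]=p_{12*}[\,p_{23}^*\Pcal\otimes L_\alpha\,].
$$
Consequently, if $\Scal\subset K^C(Y)$ is the span of the classes $[L_\alpha]$,
there is a linear surjection $\Scal\to\Rcal$ that takes $[L_\alpha]$ to
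$\alpha_*$.

We have $[L_{\alpha+\alpha'}]=[L_\alpha][L_{\alpha'}]$, and the group $\End_C(B)$
is finitely generated. So $\Scal$ is an algebra generated by finitely many of the
$[L_\alpha]$. The $M$th power of an equivariant line bundle descends to the
quasi-projective variety $Y/C$, and therefore $[L_\alpha]^M-1$ is nilpotent. It
follows that $\Scal$ is a finite $\ZZ_{(\ell)}$-algebra and that each
$[L_\alpha]$ has $\ell$-power order in $(\Scal/\ell^a\Scal)^*$. This proves both
assertions.
\end{proof}

For a finite flat $C$-stable subgroup scheme $G$ of $B$ we let
$[\Ocal_G]\in R[\chi]$ be the class of its algebra of functions. The proof of the
next statement passes through a $K$-theoretic analogue of
\cite[Prop.~2.8]{B-Z}.

\begin{corollary}\label{mult}
If $G'\subset G$ are finite flat $C$-stable subgroup schemes of $B$ of order
prime to $\ell$, then $[\Ocal_G]=[\Ocal_{G'}][\Ocal_{G/G'}]$.
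\end{corollary}

\begin{proof}
Let $N$ be the order of $G$. By Proposition \ref{continuity} some power of
$[N]_*$ is congruent to $1$ modulo $\ell$ in the finite $\ZZ_{(\ell)}$-algebra
$\Rcal$, so $[N]_*$ is invertible. As $[N]$ factors through
$\varphi\colon B\to B/G$, the map $\varphi_*$ is injective. The classes
$\varphi^*o_*1$ and $o_*[\Ocal_G]$ have the same image under $\varphi_*$, and
hence
$$
\varphi^*o_*1=[\Ocal_G]\cdot o_*1 .
$$
Apply this also to the isogenies $B\to B/G'$ and $B/G'\to B/G$, whose composite
is $\varphi$, and push forward to $S$.
\end{proof}

From now on we take $F_m=F(\mu_{\ell^m})$, with ring of integers $\Ocal_m$, and
$$
B=A\otimes_{\Ocal_F}\Ocal_m,\qquad C=\mu_{\ell^m}\subset\Ocal_m^*,\qquad
\chi=\iota|_C .
$$
In \'etale and in de Rham cohomology we have
$H^1(B)=H^1(A)\otimes_{\Ocal_F}\Hom_{\Ocal_F}(\Ocal_m,\Ocal_F)$, and the second
factor is an invertible $\Ocal_m$-module. So the pair $(B,F_m)$ has the same
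local systems $V_v$ and the same eigenbundles as $(A,F)$.

Let $\epsilon\colon R[\chi]\to\ZZ_{(\ell)}[\chi]\subset R[\chi]$ be the
homomorphism induced by the rank. For an ideal $\ga$ of $\Ocal_m$ prime to $\ell$
the class $[\Ocal_{B[\ga]}]$ is a unit, and we put
$$
\Psi(\ga)=[\Ocal_{B[\ga]}]\big/\epsilon[\Ocal_{B[\ga]}]\ \in\ 1+I[\chi].
$$
There is an $\Ocal_m$-linear isomorphism
$B[\ga\gb]/B[\ga]=B[\gb]\otimes\ga^{-1}\cong B[\gb]$. By Corollary \ref{mult},
then, $\Psi$ extends to a homomorphism on the group of fractional ideals prime to
$\ell$. We call such an ideal \emph{admissible} if each of its prime factors lies
below an admissible place. All but finitely many primes are admissible.

\begin{proposition}\label{local}
If $v$ is an admissible place and $\gp$ is the prime of $\Ocal_m$ below it, with
norm $q$, then $[\Ocal_{B[\gp]}]=\theta^q(\beta_v\chi)$. Thus
$\Psi(\gp)=\theta^q(x_v\chi)$.
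\end{proposition}

\begin{proof}
Let $p$ be the residue characteristic and write $q=p^f$. Suppose first that $v$
is \'etale. The dual $\Hom(B[\gp],\FF_p)$ is a local system of
$\Ocal_m/\gp$-vector spaces that becomes $V_v$ after extension of scalars. We may
pull back to the cover $S'$ of Definition-Lemma \ref{brauer}. Both sides then
come from representations of the $\ell$-group $P\times C$, and we compare their
characters at an element $(h,\zeta)$. Let $\xi_1,\dots,\xi_r\in\mu$ lift the
eigenvalues of $h\zeta$ on $V_v$, and suppose that $j$ of them equal $1$. The
functions on a fibre of $B[\gp]$ form the permutation representation on the dual
of that fibre, so the left side has character value $q^j$. The right side has
character value
$$
q^j\prod_{\xi_i\ne1}\frac{\xi_i^q-1}{\xi_i-1}.
$$
This is $q^j$ as well, because the $q$th power map permutes the $\xi_i$.

Now let $v=v_0$. The prime $p$ is unramified in $F_m$, so $G=B[\gp]$ is the
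direct factor of $B[p]$ cut out by an idempotent $\varepsilon\in\Ocal_m/p$. Let
$G'$ be its Frobenius kernel. The algebra of $G'$ is filtered by the powers of
the augmentation ideal. The associated graded algebra is the symmetric algebra of
$\varepsilon\EE_B$ modulo the $p$th powers of linear forms, where $\EE_B$ is the
Hodge bundle. By the splitting principle its equivariant class is Bott's class
$\theta^p(\varepsilon\EE_B)$ (cf.\ \cite{P-R}).

The quotient $G/G'$ is the factor cut out by $\varepsilon$ in the kernel of the
Verschiebung $B^{(p)}\to B$. That kernel is Cartier dual to the Frobenius kernel
of $\check B$. Cartier duality dualizes the algebra of functions, and $\theta^p$
commutes with duals. As $\operatorname{Lie}\check B=H^1_{dR}(B/S)/\EE_B$, we get
$[\Ocal_{G/G'}]=\theta^p(\varepsilon(H^1_{dR}(B/S)/\EE_B))$. Corollary \ref{mult}
now gives $[\Ocal_G]=\theta^p(\varepsilon H^1_{dR}(B/S))$. By (\ref{cartier}),
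$$
[\varepsilon H^1_{dR}(B/S)]=\sum_{i=0}^{f-1}[H_{\sigma^{p^i}}]\chi^{p^i}
=\sum_{i=0}^{f-1}\psi^{p^i}([H_\sigma]\chi).
$$
We conclude by the identity $\prod_{i<f}\theta^p(\psi^{p^i}W)=\theta^{q}(W)$,
which is clear for line bundles.
\end{proof}

\begin{proposition}\label{reciprocity}
Let $m\ge2$. On admissible fractional ideals $\Psi$ takes values of $\ell$-power
order, and it factors through the ray class group of $F_m$ modulo some power
of~$\ell$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{local} and Lemma \ref{torsion}.
For non-zero $\alpha\in\Ocal_m$ we have $[\Ocal_{B[\alpha]}]=o^*\alpha_*1$. So
the element
$$
y(\alpha)=(1-\epsilon)[\Ocal_{B[\alpha]}]
$$
lies in the finitely generated $\ZZ_{(\ell)}$-module
$\Delta=(1-\epsilon)o^*(\Rcal\cdot1)$. Choose $a$ so that $\ell^a\Delta$ is
torsion-free, and let $b\ge1$ be as in Proposition \ref{continuity}. Suppose that
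$\alpha\equiv1\bmod\ell^b$ and that $\alpha\Ocal_m$ is admissible. Since
$y(1)=0$, we have $y(\alpha)\in\ell^a\Delta$. On the other hand
$\Psi(\alpha\Ocal_m)$ is unipotent and of finite order, so it becomes $1$ in
$R[\chi]\otimes\QQ$; that is, $y(\alpha)$ is torsion. Hence $y(\alpha)=0$ and
$\Psi(\alpha\Ocal_m)=1$.

An admissible fractional ideal in the principal ray class modulo $\ell^b$ is a
quotient of two ideals $\alpha\Ocal_m$ of this kind, as one sees by multiplying
it by a power of its denominator.
\end{proof}

The norm of an ideal $\ga$ of $\Ocal_m$ prime to $\ell$ is congruent to $1$
modulo $\ell^m$. We put
$$
\kappa(\ga)=(\Nm\ga-1)/\ell^m .
$$
Lemma \ref{linear} and Proposition \ref{local} give, for $\gp$ below an
admissible place $v$,
\begin{equation}\label{value}
\Psi(\gp)=\Lcal(\kappa(\gp)\,x_v)\qquad\text{if $\ell^ex_v=0$ and $m\ge m(e)$.}
\end{equation}
For fixed $v$ and large $m$ the integer $\kappa(\gp)$ is prime to $\ell$. Indeed,
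let $q$ be the order of the residue field of $F_2$ at $v$ and let $\ell^s$ be the
exact power of $\ell$ in $q-1$. For $m\ge s$ we have $\Nm\gp=q^{\ell^{m-s}}$, and
$\Nm\gp-1$ has valuation exactly $m$.

\section{A bound on the order of the Brauer lifts}

The bound of Lemma \ref{torsion} grows with $v$. To use (\ref{value}) for all
primes at once we need one that does not, and we shall get it from the following
two theorems.

\begin{itemize}
\item (Katz and Lang, \cite[Thm.~1]{K-L}.) Let $S_0$ be a smooth geometrically
connected variety over a finitely generated field of characteristic different
from $\ell$. Then the image of its geometric fundamental group in the maximal
abelian pro-$\ell$ quotient of $\pi_1(S_0)$ is finite.
\item (Soul\'e \cite{So}, using Borel \cite{Bo}; for $\ell=2$ see also
\cite{D-F}.) Let $L$ be a number field with $r_1$ real and $r_2$ complex places
and let $n\ge2$. Then $H^1(\Ocal_L[1/\ell],\QQ_\ell(n))$ has dimension $r_2$ if
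$n$ is even and $r_1+r_2$ if $n$ is odd.
\end{itemize}

We first put the second theorem in the form that we need. Suppose that $F$ is a
CM field containing $\mu_{2\ell}$, put $F_\infty=F(\mu)$, and denote maximal
totally real subfields by a superscript $+$. The group
$\Gamma=\Gal(F_\infty/F)=\Gal(F_\infty^+/F^+)$ has a topological generator
$\delta$ that acts on $\mu$ as the $u$th power, where $u=1+|\mu\cap F|$. Put
$$
\Lambda=\ZZ_\ell[[\Gamma]],\qquad h(T)=\prod_{n=2}^d(T-u^n).
$$
For $m\le\infty$ let $X_m$ be the Galois group of the maximal abelian pro-$\ell$
extension of $F_m^+$ that is unramified outside $\ell$ and the infinite places.
It is a $\Lambda$-module.

\begin{lemma}\label{iwasawa}
There is a $\xi\in\Lambda$, congruent to a power of $\ell$ modulo $h(\delta)$,
such that $(\delta-1)\xi$ kills $X_m$ for all finite $m$.
\end{lemma}

\begin{proof}
Let $n\ge2$ and let $W_n$ be the one-dimensional $\QQ_\ell$-representation of
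$\Gamma$ on which $\delta$ acts by $u^n$. As a Galois module over $F^+$ it is
$\QQ_\ell(n)$ if $n$ is even, and it is the twist of $\QQ_\ell(n)$ by the
quadratic character of $F/F^+$ if $n$ is odd. By Soul\'e's theorem
$H^1(\Ocal_{F^+}[1/\ell],W_n)$ has dimension $r_2(F^+)=0$ in the first case and
$r_2(F)-r_1(F^+)=0$ in the second. As $H^2(\Gamma,W_n)=0$, the
inflation-restriction sequence shows that there is no non-zero continuous
$\Gamma$-homomorphism $X_\infty\to W_n$.

The $\Lambda$-module $X_\infty$ is finitely generated, by class field theory and
Nakayama's lemma. So each $X_\infty/(\delta-u^n)X_\infty$ is finite, and hence
$\ell^aX_\infty\subset h(\delta)X_\infty$ for some $a$. Expressing this inclusion
by a matrix on a set of generators and taking a determinant, we find a $\xi$ that
kills $X_\infty$ and is congruent to a power of $\ell$ modulo $h(\delta)$.
Finally, the cokernel of $X_\infty\to X_m$ is $\Gal(F_\infty^+/F_m^+)$, on which
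$\delta$ acts trivially.
\end{proof}

We now let $F$ be arbitrary again.

\begin{proposition}\label{uniform}
There is an $e$ such that $\ell^ex_v=0$ for all admissible places $v$.
\end{proposition}

\begin{proof}
By Lemma \ref{torsion} we may ignore the places above any finite set of rational
primes. In particular we consider only \'etale places. We may also replace $S$ by
a smooth projective alteration $S'\to S$, since by the projection formula the
kernel of $K_0(S)\to K_0(S')$ is killed by a fixed power of the degree. We fix a
complex conjugation of $\Qbar$ and denote it by a bar.

We first reduce to the case in which $F$ is a CM field containing $\mu_{2\ell}$
and $x_{\bar v}=x_v$ for almost all residue characteristics. The algebra
$\End(A)\otimes\QQ$ is semisimple. Its centre $Z$ is a product of totally real
fields and CM fields, on each of which the Rosati involution of a polarization
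acts as complex conjugation \cite[\S21]{Mum}. For almost all residue
characteristics $\End(A)\otimes\Fbar_v$ is a product of matrix algebras, indexed
by the homomorphisms $j\colon Z\to\Qbar$, of sizes $s_j$ independent of $v$.
Accordingly
$$
R^1\pi_*\FF_p\otimes\Fbar_v=\bigoplus_jV_{j,v},\qquad
V_{j,v}\cong W_{j,v}^{\oplus s_j}.
$$
The local system $V_v$ is the image of an idempotent of $\End(A)\otimes\Fbar_v$
if $p$ is unramified in $F$, and it is then a sum of copies of the $W_{j,v}$. So
it suffices to bound the order of $\beta(V_{j,v})-\operatorname{rank}V_{j,v}$ for
each $j$.

If $p$ is prime to the degree of the polarization, the Weil pairing identifies
the dual of $V_{j,v}$ with $V_{\bar\jmath,v}$. The isomorphism
$\Fbar_v\to\Fbar_{\bar v}$ given by complex conjugation carries
$V_{\bar\jmath,v}$ to $V_{j,\bar v}$. Each of these two steps inverts the lifts
to $\mu$ of the eigenvalues, so $\beta(V_{j,\bar v})=\beta(V_{j,v})$.

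The generic fibre of $A$ is isogenous to an abelian variety on which the maximal
order of $Z$ acts. After a blow-up of $S$ the closure of the kernel of this
isogeny is flat, and after a further alteration \cite{dJ} the base is smooth
again. We may then form the quotient. The maximal order acts on it because the
base is normal, and its idempotents split it into a product. Take the factor that
belongs to $j$ and tensor it over $\Ocal_{j(Z)}$ with the ring of integers of the
CM field $j(Z)(\mu_{2\ell})$. For almost all residue characteristics the local
systems $V_v$ of the resulting abelian scheme are the $V_{j,v}$. This completes
the reduction, and we use the notation of Lemma \ref{iwasawa}.

Next we deal with the determinant. The abelian scheme and its $\Ocal_F$-action
descend to a model $S_0$ of $S$ over a finitely generated field, so all the
characters $\det V_v$ extend to $\pi_1(S_0)$. By the theorem of Katz and Lang
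their $\ell$-primary parts are killed on $\pi_1(S)$ by a single power $\ell^a$.
Since $\Pic(S)\otimes\ZZ_{(\ell)}$ injects into the corresponding group of a
cover of degree prime to $\ell$, we get $\ell^ax_v\in\Fil^2$. By (\ref{adams}),
\begin{equation}\label{first}
h(\psi^u)\,\ell^ax_v=0 .
\end{equation}

Now fix a place $v$ with $x_{\bar v}=x_v$, of residue characteristic $p$. The
orders of the $x_w$ with $w\mid p$ are bounded. So we can choose $m\ge2$ so large
that (\ref{value}) holds for all these $w$ and that $\kappa(\gp)$ is prime to
$\ell$, where $\gp$ is the prime of $F_m$ below $v$. Consider the map
$\ga\mapsto\Psi(\ga\Ocal_m)$ on the ideals of $F_m^+$ whose prime factors lie
below \'etale places. By Proposition \ref{reciprocity} and class field theory it
defines a continuous homomorphism $\Psi^+$ from $X_m$ to a finite $\ell$-group.

Let $\gn\in X_m$ be the Artin symbol of the norm of $\gp$ to $F_m^+$. That norm
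generates the ideal $\gp\bar\gp$ of $\Ocal_m$. By (\ref{value}) and Lemma
\ref{torsion} ii) we have
$$
\Psi^+(\delta^i\gn)=\Lcal\bigl(\kappa(\gp)\,\psi^{u^i}(x_v+x_{\bar v})\bigr)
=\Lcal\bigl(2\kappa(\gp)\,\psi^{u^i}x_v\bigr)\qquad(i\ge0).
$$
The elements $\psi^{u^i}x_v$ generate a finite $\ell$-group. On it $\psi^u$ has
$\ell$-power order, as it has on the representation ring of a finite
$\ell$-group. So this group is a $\Lambda$-module with $\delta$ acting as
$\psi^u$. By linearity and continuity
$\Psi^+(\lambda\gn)=\Lcal(2\kappa(\gp)\lambda x_v)$ for every
$\lambda\in\Lambda$. Lemma \ref{iwasawa} and the injectivity of $\Lcal$ give
\begin{equation}\label{second}
2(\delta-1)\,\xi\,x_v=0 .
\end{equation}

Write $\xi\equiv\ell^{a'}\bmod h(\delta)$. By (\ref{first}) and (\ref{second})
the element $2\ell^{a+a'}x_v$ is killed by $h(\delta)$ and fixed by $\delta$. So
$x_v$ is killed by the non-zero integer $2\ell^{a+a'}h(1)$, which does not depend
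on $v$.
\end{proof}

\begin{remark}
The reciprocity law used only that $B$ is projective. The positivity of the
Rosati involution enters in this section. It lets us pass to totally real fields,
and there the cohomology groups in Soul\'e's theorem that concern us vanish.
\end{remark}

\section{The order of the Chern classes of the de Rham eigenbundles}

\begin{theorem}\label{main}
Let $S$ be a smooth connected quasi-projective variety over an algebraically
closed field $k$, and $A/S$ an abelian scheme with an action of the ring of
integers of a number field $F\subset\Qbar$. Let $\ell\ne\operatorname{char}k$ be
a prime and fix $\iota\colon\mu\to k^*$.

i) The Brauer lift $\beta_v\in K_0(S)\otimes\ZZ_{(\ell)}$ is the same class
$\beta$ for all finite places $v$ of $\Qbar$ whose residue characteristic differs
from $\ell$ and $\operatorname{char}k$.

ii) If $\operatorname{char}k$ is positive and unramified in $F$, then
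$\beta=[H_\sigma]$ for every homomorphism $\sigma\colon\Zbar\to k$ that induces
$\iota$.

iii) We have $\psi^a\beta=\beta$ for every positive integer $a$ in the image of
the $\ell$-adic cyclotomic character of $F$, and $w_n(F)c_n(\beta)=0$ in
$CH^n(S)\otimes\ZZ_{(\ell)}$ for all $n\ge1$.
\end{theorem}

\begin{proof}
For i) and ii) we must show that $x_v=x_{v'}$ for any two admissible places. Take
$e$ as in Proposition \ref{uniform}. Choose $m\ge\max(m(e),e,2)$ so large that
$c=\kappa(\gp)$ and $c'=\kappa(\gp')$ are prime to $\ell$, where $\gp$ and $\gp'$
are the primes of $F_m$ below $v$ and $v'$. Formula (\ref{value}) now holds for
every admissible prime.

By Proposition \ref{reciprocity}, $\Psi$ factors through the ray class group of
$F_m$ modulo $\ell^b$ for some $b\ge m+e$. Since $m\ge e$ and $F_m$ is totally
imaginary, $\kappa$ induces a homomorphism from this group to $\ZZ/\ell^e$. By
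Chebotarev's theorem the class of $\gp^{c'}\gp'^{-c}$ contains an admissible
prime $\gq$. Then $\kappa(\gq)\equiv cc'-c'c=0\bmod\ell^e$, so $\Psi(\gq)=1$ by
(\ref{value}). Therefore
$$
1=\Psi(\gp)^{c'}\Psi(\gp')^{-c}=\Lcal\bigl(cc'(x_v-x_{v'})\bigr),
$$
and $x_v=x_{v'}$.

The first part of iii) follows from i) and Lemma \ref{torsion} ii). The total
Chern class extends to a homomorphism from $R$ to
$1+CH^{>0}(S)\otimes\ZZ_{(\ell)}$, and $c_n(\psi^a\beta)=a^nc_n(\beta)$ by the
splitting principle. So $c_n(\beta)$ is killed by all the numbers $a^n-1$. The
integers $a$ in question are dense in the image of the cyclotomic character, as
that image is open. Hence the numbers $a^n-1$ generate the ideal
$w_n(F)\ZZ_{(\ell)}$.
\end{proof}

\begin{corollary}\label{deRham}
Suppose that $k$ has characteristic $p>0$, unramified in $F$, and let
$\tau\colon\Ocal_F\to k$ be a homomorphism.

i) We have $w_n(F)\,c_n(H_\tau)=0$ in $CH^n(S)$ for all $n\ge1$.

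ii) Let $N>1$ be prime to $p$ and suppose that $A[N]$ is constant. Then
$[H_\tau]=r$ in $K_0(S)[1/N]$. If $N$ is not a prime power, then $[H_\tau]=r$ in
$K_0(S)$.
\end{corollary}

\begin{proof}
It is enough to prove these statements after localizing at each prime $\ell$. For
$\ell=p$ they hold because, by (\ref{cartier}) and the integral form of
(\ref{adams}), the class $[H_\tau]-r$ is killed by an integer prime to $p$. For
$\ell\ne p$ we extend $\tau$ to a homomorphism $\sigma\colon\Zbar\to k$, take
$\iota=\sigma|_\mu$ and apply Theorem \ref{main}. In ii) we compute $\beta$ at a
place above a prime divisor of $N$ other than $\ell$, where $V_v$ is constant.
\end{proof}

\begin{example}
Let $S$ be a Hilbert--Siegel modular variety for any totally real field $F$, in
characteristic $p$ unramified in $F$, with polarizations of degree prime to $p$
and a full level structure of level $N$ prime to $p$. If $N$ is not a prime
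power, each summand $\EE_\tau$ of the Hodge bundle satisfies
$$
c(\EE_\tau)\,c(\EE_\tau^\vee)=1
$$
in the integral Chow ring. For a CM field and unitary moduli of any signature we
get $c(\EE_\tau)\,c(\EE_{\bar\tau}^\vee)=1$ in the same way.
\end{example}

The statements on Chern classes extend to a quotient stack $[S/G]$ with $G$
finite. Indeed, its Chow group in a given codimension is that of a smooth
quasi-projective variety $(S\times W^\circ)/G$, where $W^\circ$ is the free locus
in a suitable representation of $G$. In particular they apply to $\Acal_g$.

\begin{corollary}\label{finite}
Let $k$ have characteristic zero, and let $\Vcal$ be the flat bundle on
$\Acal_g\otimes k$ given by any finite-dimensional $k$-representation of
$\Sp_{2g}(\ZZ/N)$. Then for all $i\ge1$
$$
2\,c_{2i-1}(\Vcal)=0,\qquad n_i\,c_{2i}(\Vcal)=0
\qquad\text{in } CH^*(\Acal_g\otimes k)[1/N].
$$
\end{corollary}

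\begin{proof}
We work on an approximating variety $S$ as above. Fix $\ell\nmid N$ and an
embedding $\Qbar\to k$, which defines $\iota$. As in the proof of Theorem
\ref{main} iii), it suffices to show that $[\Vcal]\in R$ is fixed by $\psi^a$ for
all $a$ prime to $\ell$. An irreducible representation is a tensor product over
the prime powers in $N$, so we may assume that $N$ is a power of a prime $p$.

Realize the representation over $\Qbar$ and reduce it at a place $v\mid p$. Then
$[\Vcal]$ is the Brauer lift of the reduction. The composition factors of the
reduction are representations of $\Sp_{2g}(\FF_p)$, because the kernel of the map
to that group is a $p$-group. By Steinberg's theorem \cite{St} they are
restrictions of representations of the algebraic group $\Sp_{2g}$, whose
representation ring is generated by the exterior powers of the standard
representation. So $[\Vcal]$ is a polynomial in the classes $\lambda^j\beta$, and
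we apply Theorem \ref{main} iii) with $F=\QQ$.
\end{proof}

Finally we compare $\beta$ with the de Rham class in characteristic zero. Here we
have only the Riemann--Roch method of \cite{vdG,M-R1}.

\begin{proposition}\label{charzero}
Let $k$ have characteristic zero and let $F=\QQ$. Suppose that $\ell$ is odd and
does not divide the numerator of $B_n/n$ for any even $n$ with $2\le n\le d$,
where $B_n$ is the $n$th Bernoulli number. Then $\beta=[H]$.
\end{proposition}

\begin{proof}
Let $p$ be a prime that generates $(\ZZ/\ell^2)^*$, and write $\theta^p(x)$ for
$\theta^p(x;1)$. A polarization identifies the Hodge bundle of $\check A$ with
the Hodge bundle $\EE$ of $A$. The direct images on $S$ of $\Pcal$ and of
$\Pcal^{\otimes p}=([p]\times1)^*\Pcal$ have classes $(-1)^g(\det\EE)^{-1}$ and
$(-1)^g(\det\EE)^{-1}[\Ocal_{A[p]}]$. The Adams--Riemann--Roch theorem
\cite[Ch.~V]{F-L} for $A\times_S\check A\to S$ therefore gives
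$$
[\Ocal_{A[p]}]=\theta^p(\EE)^2(\det\EE)^{1-p}=\theta^p(H).
$$
By Proposition \ref{local} with $m=0$ the left side is also $\theta^p(\beta)$. So
$x=[H]-\beta\in I$ satisfies $\theta^p(x)=1$. It is moreover self-dual.

Suppose that $x\in\Fil^n$ with $n\le d$. If $n$ is odd, self-duality gives
$2x\in\Fil^{n+1}$. If $n$ is even, we use the universal congruence
$$
\theta^p(x)\equiv1+(p^n-1)\frac{B_n}{n}\,x \pmod{\Fil^{n+1}},
$$
which expresses that the coefficient of $y^n/n!$ in $\log((e^y-1)/y)$ is $B_n/n$
(cf.\ \cite{Ad}). The coefficient of $x$ is a unit at $\ell$: by von Staudt's
theorem if $\ell-1$ divides $n$, and by our assumption otherwise. In both cases
$x\in\Fil^{n+1}$, and by induction $x=0$.
\end{proof}

\begin{remark}
i) Corollary \ref{finite} does not come from the finite groups. On the
classifying stack of $\Sp_2(\FF_p)$ the second Chern class of the Brauer lift of
the standard representation has order divisible by the $\ell$-part of $p-1$, as
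one sees on the split torus.

ii) Let $A/S$ be defined over $\Qbar$. By Corollary \ref{deRham} the single cycle
class $w_n(F)c_n(H_\tau)$ specializes to zero in the Chow group of the geometric
fibre at every place outside a finite set of residue characteristics. We do not
know how to conclude that it is zero, or even torsion, on $S$.

iii) It is natural to expect that $\beta=[H_\sigma]$ in characteristic zero too,
for all $F$ and $\ell$. This would prove the conjectures of Esnault--Harris and
Maillot--R\"ossler for the first cohomology of abelian schemes. Our proof of
Theorem \ref{main} ii) finds $H_\sigma$ in the algebra of a non-reduced kernel,
and it has no evident counterpart in characteristic zero.
\end{remark}

\end{document}
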